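\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\def\BB{\mathscr{B}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\de{\mathrm d}
\def\e{\varepsilon}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\S{\mathcal{S}}
\def\im{\mathop{\mathsf{Im}}\nolimits}
\def\re{\mathop{\mathsf{Re}}\nolimits}

\begin{document}

\title{The optimal regularity in the method\\ of the weakly conjugate operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much regularity the method of the weakly conjugate operator requires. A condition of type $C^{1,1}$, measured relative to the positive form $[iH,A]-c_1H$, implies a limiting absorption principle that is uniform up to the threshold. No second commutator is needed. The condition is optimal even for absolute continuity: for every modulus that violates it, we construct an operator with a bounded, positive and injective commutator whose spectrum is purely singular continuous.
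\end{abstract}

\noindent
{\bf Mathematics Subject Classification (2020):} 35P05, 47A10, 47B47, 81Q10.

\noindent
{\bf Key words:} weakly conjugate operator, limiting absorption principle, Dini condition, singular continuous spectrum.

\section{Introduction}

At a threshold of a self-adjoint operator $H$, the strictly positive commutator required by Mourre's theory \cite{Mo} is usually not available. Often there is still a self-adjoint operator $A$ for which $B:=[iH,A]$ is positive and injective. The method of the weakly conjugate operator, due to Boutet de Monvel, Kazantseva and M\u{a}ntoiu \cite{BKM,BM}, turns this information into resolvent estimates that are uniform on the real axis. Building on computations of Fournais and Skibsted \cite{FS}, Richard \cite{R} showed that it is enough to have
\begin{equation*}
S:=B-c_1H>0
\end{equation*}
for some $c_1\geq0$. If $c_1>0$, the estimates are uniform on $[0,\infty)$ and negative eigenvalues are allowed.

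Besides positivity, Theorem 1 of \cite{R} assumes that $B$ is $H$-bounded and bounded from below, that the group $W_t=e^{itA}$ is bounded for the norm defined by $S$, and that both $B$ and $[iB,A]$ are bounded by a multiple of $S$. Boussaid and Gol\'enia \cite[Thm.~B.1]{BG} relaxed some of these conditions and covered dissipative operators. Further variants and applications can be found in \cite{MRT,Ma}. To our knowledge, all abstract versions of the method keep a bound on the second commutator. It is remarked in \cite{R} that this bound can be weakened, but the matter is not pursued there. In the usual Mourre theory, the right class for the limiting absorption principle is known to be $C^{1,1}(A)$ \cite[Ch.~7]{ABG}.

We prove that Richard's estimate holds as soon as $S\geq0$ and
\begin{equation*}
\pm\big(W_{-t}HW_t+W_tHW_{-t}-2H\big)\leq\delta(t)\,S,
\qquad \int_0^1\delta(t)\,t^{-2}\,\de t<\infty .
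\end{equation*}
The commutator only has to exist as a form, and no lower bound on it is required. The assumptions on $W_t$ and on the size of $B$ relative to $S$ become consequences. For $c_1>0$ the estimate holds in every sector that avoids the negative axis, and the resolvent has continuous boundary values on $[0,\infty)$, threshold included.

One could hope for more. The virial theorem excludes eigenvalues if $B>0$, and for bounded $A$ the Kato--Putnam theorem gives absolute continuity without any further regularity. So the integral condition might be needed for resolvent estimates only. Our second result shows that this is not the case. In terms of the first commutator the outcome is as follows. \emph{Let $\omega$ be a concave modulus of continuity. The conditions
\begin{equation*}
B>0,\qquad \pm(W_{-t}BW_t-B)\leq\omega(|t|)\,B\quad\hbox{for }|t|\leq1
\end{equation*}
force $H$ to be absolutely continuous if and only if $\int_0^1\omega(t)\,t^{-1}\de t<\infty$.} When the integral diverges, however slowly, $e^{-iTH}$ can even tend strongly to the identity along a sequence $T\to\infty$. This contrasts with a strict Mourre estimate, under which a norm continuous commutator already makes the Fourier transforms of the spectral measures vanish at infinity \cite{GM}.

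The abstract results are stated in Section \ref{secabs} and applied to Schr\"odinger operators in Section \ref{secappl}. Their proofs occupy Sections \ref{secproof} and \ref{secopt}.

Let us also indicate the limits of this work. Only self-adjoint operators are considered. The example with singular spectrum has $c_1=0$ and is a first order system with infinitely many channels. For $c_1>0$ we prove that the integral condition is necessary for the resolvent estimate, and make no such claim for absolute continuity.

\section{The abstract results}\label{secabs}

Let $H$ and $A$ be self-adjoint operators in a Hilbert space $\H$, whose scalar product is antilinear in the first argument. We write $\G^1$ for the domain of $|H|^{1/2}$ and $\G^{-1}$ for its adjoint space. Two assumptions are in force throughout. First, $W_t=e^{itA}$ leaves $\G^1$ invariant, and hence induces $C_0$-groups in $\G^{\pm1}$ \cite[Sec.~6.3]{ABG}. Second, the map
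\begin{equation*}
t\mapsto H(t):=W_{-t}HW_t\in\BB(\G^1,\G^{-1})
\end{equation*}
is strongly differentiable. Its derivative is $B(t):=W_{-t}BW_t$, where $B=[iH,A]$, and so the map is locally Lipschitz in norm. We set
\begin{equation*}
D(t):=H(t)+H(-t)-2H .
\end{equation*}

Let $S\in\BB(\G^1,\G^{-1})$ with $S\geq0$. We write $S>0$ if $S$ is also injective. Let $\S$ be the Hilbert space obtained from $\G^1$ and the seminorm $\|u\|_\S:=\langle u,Su\rangle^{1/2}$ by taking the quotient and completing. Its adjoint $\S^*$ consists of those $f\in\G^{-1}$ for which
\begin{equation*}
\|f\|_{\S^*}:=\sup\big\{|\langle u,f\rangle| : u\in\G^1,\ \|u\|_\S\leq1\big\}
\end{equation*}
is finite, and it is continuously embedded in $\G^{-1}$. For a symmetric $T\in\BB(\G^1,\G^{-1})$, the inequalities $\pm T\leq cS$ are equivalent to $\|T\|_{\S\to\S^*}\leq c$.

If $\|W_tu\|_\S\leq M\|u\|_\S$ for $|t|\leq1$, then $W_t$ induces a $C_0$-group in $\S$ by density, and in $\S^*$ by duality. In that case $\E$ denotes the space of $f\in\S^*$ with
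\begin{equation*}
\|f\|_\E:=\|f\|_{\S^*}+\int_0^1\|W_tf-f\|_{\S^*}\,t^{-3/2}\,\de t<\infty .
\end{equation*}
This is the interpolation space $(D(A,\S^*),\S^*)_{1/2,1}$ used in \cite{R}, see \cite[Sec.~2.7]{ABG}.

\begin{Definition}
We say that $H$ is of class $C^{1,1}$ relative to $S$ if
\begin{equation}\label{reg}
\pm D(t)\leq\delta(t)\,S\qquad\hbox{for }0<t\leq1,
\end{equation}
where $\delta:(0,1]\to[0,\infty)$ is nondecreasing and
\begin{equation}\label{dini}
\Omega(t):=\int_0^t\delta(s)\,s^{-2}\,\de s<\infty\qquad\hbox{for }0<t\leq1 .
\end{equation}
\end{Definition}

If $\pm(B(t)-B)\leq\omega(|t|)S$ with $\omega$ nondecreasing, then \eqref{reg} holds with $\delta(t)=2t\omega(t)$, and \eqref{dini} is the Dini condition on $\omega$.

\begin{Theorem}\label{main}
Let $c_1\geq0$. Assume that $S:=B-c_1H\geq0$ and that $H$ is of class $C^{1,1}$ relative to $S$. For $\kappa\geq0$ let
$\Sigma_\kappa^\pm:=\{z\in\C:\pm\im z>0,\ c_1\re z\geq-\kappa|\im z|\}$. Then:
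\begin{itemize}
\item[{\rm (i)}] $W_t$ induces $C_0$-groups in $\S$ and $\S^*$, and $B\in\BB(\S,\S^*)$.
\item[{\rm (ii)}] There is a constant $C$, depending only on $c_1$, $\kappa$ and $\delta$, such that
\begin{equation}\label{lap}
|\langle f,(H-z)^{-1}f\rangle|\leq C\,\|f\|_\E^2
\end{equation}
for all $z\in\Sigma_\kappa^\pm$ and all $f\in\E$.
\item[{\rm (iii)}] If $c_1>0$ and $f\in\E$, then $z\mapsto\langle f,(H-z)^{-1}f\rangle$ extends continuously from each of the sets $\Sigma_\kappa^\pm$ to its closure, which contains $[0,\infty)$.
\end{itemize}
\end{Theorem}

The hypotheses of \cite[Thm.~1]{R} imply ours with $\delta(t)=Ct^2$, and the conclusion of that theorem is (ii) with $\kappa=0$. One may also measure the regularity with a smaller form $0\leq S_0\leq S$, as in \cite{BG}. Indeed, \eqref{reg} for $S_0$ implies \eqref{reg} for $S$, and $\|\cdot\|_{\S^*}\leq\|\cdot\|_{\S_0^*}$.

\begin{Corollary}\label{coro}
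Under the assumptions of Theorem \ref{main}, let $J=\R$ if $c_1=0$ and $J=[0,\infty)$ if $c_1>0$. Every $L\in\BB(\G^1,\H)$ with $L^*\in\BB(\H,\E)$ is $H$-smooth on $J$. If $S>0$, then $H$ is purely absolutely continuous on $J$.
\end{Corollary}

The next theorem shows that \eqref{dini} cannot be relaxed. The two monotonicity conditions in it are the usual ones for a modulus of smoothness of order two.

\begin{Theorem}\label{sharp}
Let $\delta:(0,1]\to(0,\infty)$ be nondecreasing, with $\delta(t)/t^2$ nonincreasing and $\int_0^1\delta(t)\,t^{-2}\de t=\infty$.
\begin{itemize}
\item[{\rm (i)}] There exist $H$ and $A$ such that $B\in\BB(\H)$, $B>0$, \eqref{reg} holds with $S=B$, and $H$ has purely singular continuous spectrum. Moreover $e^{-iT_mH}\to1$ strongly for a sequence $T_m\to\infty$. The group $W_t$ preserves the domain of $H$ and is uniformly bounded in $\S$. If $\omega(t):=\delta(t)/t$ is nondecreasing, then also $\pm(B(t)-B)\leq\omega(|t|)B$ for $0<|t|\leq1$.
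\item[{\rm (ii)}] For each $c_1\geq0$ there exist $H$ and $A$ such that $S=B-c_1H>0$, \eqref{reg} holds with a multiple of $\delta$, and the conclusion of Theorem \ref{main}\,{\rm(i)} holds, while $\langle f,(H-1-i\mu)^{-1}f\rangle$ is unbounded as $\mu\downarrow0$ for some $f\in\E$.
\end{itemize}
\end{Theorem}

We shall deduce \eqref{lap} from a more flexible statement, in which $S$ is arbitrary and $B$ only has to be positive modulo $H-z$.

\begin{Proposition}\label{general}
Let $H$ be of class $C^{1,1}$ relative to some $S\geq0$. Let $M\geq1$ be such that $\pm B\leq MS$ and $\|W_tu\|_\S\leq M\|u\|_\S$ for $|t|\leq1$. Let $z\in\C\setminus\R$ and $a,b>0$, and assume that for $\zeta=z$ and $\zeta=\bar z$
\begin{equation}\label{pos}
a\|u\|_\S^2\leq\langle u,Bu\rangle+b\,\|(H-\zeta)u\|_{\S^*}^2\qquad\hbox{for all }u\in\G^1 .
\end{equation}
Then \eqref{lap} holds for all $f\in\E$, with $C$ depending only on $a$, $b$, $M$ and $\delta$.
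\end{Proposition}

This gives a version of the method that is local in energy. Suppose that $B\geq aS-c\langle H\rangle\,\mathbf 1_{\R\setminus I}(H)$ for an open interval $I$, where $\langle x\rangle=(1+x^2)^{1/2}$. If $\re z$ stays in a compact subset of $I$, the expectation of the last term is bounded by $C\|(H-z)u\|^2_{\G^{-1}}$, and so \eqref{pos} holds uniformly in $z$. The choice $S=\langle H\rangle$ corresponds to a strict Mourre estimate in the framework of \cite[Sec.~7.5]{ABG}.

\section{Application to Schr\"odinger operators}\label{secappl}

Let $\H=L^2(\R^n)$, let $Q$ and $P$ be the position and momentum operators, and let $(W_tu)(x)=e^{nt/2}u(e^tx)$. Let $V\leq0$ be a Borel function that is form bounded with respect to $-\Delta$ with relative bound less than one. Then $H=-\Delta+V$ has the Sobolev space $\H^1$ as form domain. We suppose that $t\mapsto V(e^tx)$ is of class $C^1$ for each $x\neq0$, and denote its derivative at $t=0$ by $\widetilde V(x)$.

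\begin{Proposition}\label{appl}
Assume that there are $c\in[0,2)$ and a nondecreasing $\delta$ satisfying \eqref{dini} such that for $x\neq0$ and $0<t\leq1$
\begin{equation}\label{pot}
\widetilde V(x)\leq c\,|V(x)|,\qquad
|V(e^tx)+V(e^{-t}x)-2V(x)|\leq\delta(t)\,|V(x)| .
\end{equation}
Then for each $c_1\in(c,2)$ one has $S>0$, and the conclusions of Theorem \ref{main} and Corollary \ref{coro} hold.
\end{Proposition}

\begin{Corollary}\label{besov}
Assume in addition that $V(x)\leq-c'\langle x\rangle^{-\gamma}$ with $c'>0$ and $0\leq\gamma<2$. For $f\in\H$, let $f_j$ be the restriction of $f$ to $\{2^j\leq\langle x\rangle<2^{j+1}\}$. Then, uniformly in $z\in\Sigma^\pm_\kappa$,
\begin{equation*}
|\langle f,(H-z)^{-1}f\rangle|\leq C\Big(\sum_{j\geq0}2^{j(\frac12+\frac\gamma4)}\|f_j\|\Big)^2 .
\end{equation*}
\end{Corollary}

Proposition 1 of \cite{R} requires a smooth bounded potential, a two-sided bound on $\widetilde V$ with constant $c<2$, and $|(x\cdot\nabla)^2V|\leq C|V|$. The last condition fails for
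\begin{equation*}
V(x)=-\langle x\rangle^{-\gamma}\Big(1+\e\,\frac{\sin r}{r\log^2(1+r)}\Big),\qquad r=\langle x\rangle^\beta,\quad\beta>0,
\end{equation*}
whereas \eqref{pot} holds for small $\e$ with $\delta(t)=Ct\log^{-2}(1+1/t)$. Besov bounds at zero energy were obtained by Skibsted \cite{Sk} when the long-range part of $V$ is smooth, and by Ito and Tagawa \cite{IT} when it is radial and of class $C^2$. These papers also allow short-range perturbations that Corollary \ref{besov} does not cover.

From now on the value of $C$ may change between occurrences.

\begin{proof}[Proof of Proposition \ref{appl}]
One has $H(t)=e^{2t}P^2+V(e^{-t}Q)$. Since $V$ has constant sign, \eqref{pot} gives $|V(e^tx)|\leq(2+\delta(1))|V(x)|$ for $|t|\leq1$. Lemma \ref{taylor} below, applied to $h(t)=V(e^tx)$ and $\sigma=|h|$, then yields
\begin{equation*}
|V(e^tx)-V(x)-t\widetilde V(x)|\leq C|t|\,\Omega(|t|)\,|V(x)| .
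\end{equation*}
Hence $|\widetilde V|\leq C|V|$, and $H(t)$ is differentiable with $B=2P^2-\widetilde V$. Moreover
\begin{equation}\label{lower}
S\geq(2-c_1)P^2+(c_1-c)|V|>0 .
\end{equation}
Finally $\pm D(t)\leq4\sinh^2(t)P^2+\delta(t)|V|\leq C(t^2+\delta(t))S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{besov}]
By \eqref{lower}, $\|g\|_{\S^*}\leq C\|\langle Q\rangle^{\gamma/2}g\|$ and $\|P_kg\|_{\S^*}\leq C\|g\|$. Since $A=P\cdot Q+in/2$, it follows that $\|Af_j\|_{\S^*}\leq C2^j\|f_j\|$. Therefore
\begin{equation*}
\|W_tf_j-f_j\|_{\S^*}\leq C\min\{2^{j\gamma/2},t2^j\}\,\|f_j\|\qquad\hbox{for }0<t\leq1 .
\end{equation*}
Integration against $t^{-3/2}$ gives $\|f_j\|_\E\leq C2^{j(1/2+\gamma/4)}\|f_j\|$. We conclude with \eqref{lap}.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

We use Mourre's differential inequality, arranged as in \cite{BM,R}. Following the idea of \cite[Sec.~7.3]{ABG}, we replace $H-i\e B$ by a regularized operator. Our choice is a Beurling--Ahlfors extension \cite{BA} of $t\mapsto H(t)$, for which the error terms are explicit second differences. We begin with a classical dyadic estimate.

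\begin{Lemma}\label{taylor}
Let $h\in C^1(\R)$, let $\sigma\geq0$ be continuous, and let $\delta$ be nondecreasing and satisfy \eqref{dini}. Assume that $|h(t+s)+h(t-s)-2h(t)|\leq\delta(s)\sigma(t)$ for all $t\in\R$ and $0<s\leq1$. Then for $0<|s|\leq1$
\begin{equation*}
|h(t+s)-h(t)-sh'(t)|\leq|s|\,\Omega(|s|)\,m ,
\end{equation*}
where $m$ is the maximum of $\sigma$ between $t$ and $t+s$.
\end{Lemma}

\begin{proof}
Let $s_k=2^{-k}s$ and $d_k=(h(t+s_k)-h(t))/s_k$. For $k\geq1$,
\begin{equation*}
|d_{k-1}-d_k|\leq m\,\frac{\delta(|s_k|)}{2|s_k|}\leq m\int_{|s_k|}^{2|s_k|}\delta(r)\,r^{-2}\,\de r .
\end{equation*}
Sum over $k$ and use $d_k\to h'(t)$.
\end{proof}

For $u\in\G^1$, condition \eqref{reg} evaluated on $W_tu$ shows that the lemma applies to
\begin{equation}\label{hs}
h(t)=\langle u,H(t)u\rangle,\qquad\sigma(t)=\|W_tu\|_\S^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{general}]
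By complex conjugation we may assume $\im z>0$. All constants below depend only on $a$, $b$, $M$ and $\delta$.

(a) For $0<\e\leq1$ define, in $\BB(\G^1,\G^{-1})$,
\begin{equation*}
\alpha_\e^\pm:=\frac1\e\int_0^\e H(\pm t)\,\de t,\qquad
H_\e:=(\tfrac12-i)\,\alpha_\e^++(\tfrac12+i)\,\alpha_\e^- .
\end{equation*}
Then $H_\e\to H_0:=H$ in norm as $\e\to0$. By Lemma \ref{taylor},
$\|H(t)-H-tB\|_{\S\to\S^*}\leq M^2|t|\,\Omega(|t|)$. Consequently
\begin{equation}\label{exp}
H_\e=H-i\e B+\e R_\e,\qquad\|R_\e\|_{\S\to\S^*}\leq2M^2\,\Omega(\e) .
\end{equation}

The map $(\e,t)\mapsto W_{-t}\alpha^\pm_\e W_t$ is of class $C^1$ in norm, and its derivatives at $t=0$ are given by
\begin{equation*}
\e\,\partial_\e\alpha^\pm_\e=H(\pm\e)-\alpha^\pm_\e,\qquad
\e\,[i\alpha^\pm_\e,A]=\pm\big(H(\pm\e)-H\big).
\end{equation*}
Set $K_\e:=\partial_\e H_\e+i[iH_\e,A]$ and $Z^\pm:=\alpha_\e^\pm-\frac12(H+H(\pm\e))$. Substitution gives
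\begin{equation*}
\e K_\e=\tfrac54D(\e)-(\tfrac12-i)Z^+-(\tfrac12+i)Z^- .
\end{equation*}
By centring the integral defining $\alpha_\e^\pm$ at its midpoint, one also finds
\begin{equation*}
Z^\pm=W_{\mp\e/2}\Big(\frac1\e\int_0^{\e/2}D(t)\,\de t-\frac12D(\e/2)\Big)W_{\pm\e/2} .
\end{equation*}
Thus $\|Z^\pm\|_{\S\to\S^*}\leq M^2\delta(\e)$, and
\begin{equation}\label{dbar}
\|K_\e\|_{\S\to\S^*}\leq4M^2\,\delta(\e)/\e .
\end{equation}

(b) Choose $\e_0\in(0,1]$ such that $2M^2\Omega(\e_0)\leq\min\{1,a/4\}$ and $2b\e_0^2(M+1)^2\leq a/4$, and let $0<\e\leq\e_0$. Let $u\in\G^1$ be such that $g:=(H_\e-z)u\in\S^*$. Taking the imaginary part of $\langle u,g\rangle$ and using \eqref{exp}, we get
\begin{equation*}
\langle u,Bu\rangle\leq\e^{-1}|\langle u,g\rangle|+\tfrac a4\|u\|_\S^2 .
\end{equation*}
Again by \eqref{exp}, $b\|(H-z)u\|_{\S^*}^2\leq2b\|g\|_{\S^*}^2+\frac a4\|u\|_\S^2$. Inserting both bounds in \eqref{pos} gives the first of the inequalities
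\begin{equation}\label{quad}
\|u\|_\S^2\leq\frac C\e\big(|\langle u,g\rangle|+\|g\|_{\S^*}^2\big),\qquad
\|u\|_\S\leq\frac C\e\,\|g\|_{\S^*} ,
\end{equation}
and the second follows from the first. The argument applies equally to $g=(H_\e^*-\bar z)u$, and to any real $z$ for which \eqref{pos} holds.

(c) We show that $H_\e-z:\G^1\to\G^{-1}$ is invertible. Let $G_0=(H-z)^{-1}$ and $Y_\e=(H_\e-H)G_0$. By \eqref{exp}, $\|H_\e-H\|_{\S\to\S^*}\leq C\e$, so that $Y_\e\in\BB(\G^{-1},\S^*)$. Since $\|H(t)-H(t')\|_{\S\to\S^*}\leq M^3|t-t'|$ on $[-1,1]$, this operator depends continuously on $\e\in[0,\e_0]$.

Let $L_\e$ be the restriction of $1+Y_\e$ to $\S^*$. For $k\in\S^*$ one has $(H_\e-z)G_0k=L_\e k$, and \eqref{quad} gives
\begin{equation*}
\|k\|_{\S^*}\leq\|L_\e k\|_{\S^*}+C\e\|G_0k\|_\S\leq C\|L_\e k\|_{\S^*} .
\end{equation*}
This bound is uniform in $\e$, and $L_0=1$. By the method of continuity every $L_\e$ is invertible in $\S^*$. Then $1+Y_\e$ is invertible in $\G^{-1}$, with inverse $1-L_\e^{-1}Y_\e$. Hence $H_\e-z=(1+Y_\e)(H-z)$ has an inverse $G_\e\in\BB(\G^{-1},\G^1)$. It is of class $C^1$ in $\e>0$ and tends to $G_0$ in norm as $\e\to0$.

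(d) Let $\|f\|_\E=1$ and $f_\e:=\frac1\e\int_0^\e W_tf\,\de t$. Then $\|f_\e\|_{\S^*}\leq M$ and $f_\e\to f$ in $\S^*$. Furthermore $\e f'_\e=W_\e f-f_\e$ and $i\e Af_\e=W_\e f-f$. By Fubini's theorem, the function
\begin{equation*}
p(\e):=\e^{-1/2}\big(\|f'_\e\|_{\S^*}+\|Af_\e\|_{\S^*}\big)+\e^{-2}\delta(\e)
\end{equation*}
therefore satisfies $\int_0^1p\leq3+\Omega(1)$.

Set $F_\e:=\langle f_\e,G_\e f_\e\rangle$. Differentiating the identity
\begin{equation*}
\langle W_tf_\e,G_\e W_tf_\e\rangle=\langle f_\e,(W_{-t}H_\e W_t-z)^{-1}f_\e\rangle
\end{equation*}
at $t=0$ gives
$i\langle f_\e,G_\e[iH_\e,A]G_\e f_\e\rangle=\langle G_\e^*f_\e,Af_\e\rangle-\langle Af_\e,G_\e f_\e\rangle$. Since $\partial_\e H_\e=K_\e-i[iH_\e,A]$, it follows that
\begin{equation*}
F'_\e=\langle f'_\e-Af_\e,G_\e f_\e\rangle+\langle G_\e^*f_\e,f'_\e+Af_\e\rangle-\langle G_\e^*f_\e,K_\e G_\e f_\e\rangle .
\end{equation*}
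By \eqref{quad}, both $\|G_\e f_\e\|_\S^2$ and $\|G_\e^*f_\e\|_\S^2$ are at most $C\e^{-1}(1+|F_\e|)$. Together with \eqref{dbar} this yields
\begin{equation*}
|F'_\e|\leq C\,p(\e)\,(1+|F_\e|) .
\end{equation*}
The second inequality in \eqref{quad} gives $|F_{\e_0}|\leq C$. By Gronwall's lemma $|F_\e|\leq C$ on $(0,\e_0]$. Since $F_\e\to\langle f,G_0f\rangle$ as $\e\to0$, we obtain \eqref{lap}, and also
\begin{equation}\label{unif}
|F_\e-\langle f,(H-z)^{-1}f\rangle|\leq C\int_0^\e p(s)\,\de s .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $h$ and $\sigma$ be as in \eqref{hs}, so that $\sigma=h'-c_1h\geq0$. Fix $\tau\in(0,1]$ with $4\Omega(\tau)+c_1\delta(\tau)\leq\frac12$, and let $m$ be the maximum of $\sigma$ on $[-\tau,\tau]$. We apply Lemma \ref{taylor} at $0$ with step $t$ and at $t$ with step $-t$. Adding the results gives $|h'(t)-h'(0)|\leq2\Omega(\tau)m$ for $|t|\leq\tau$. For such $t$,
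\begin{equation*}
\sigma(t)\leq\sigma(t)+\sigma(-t)\leq2\sigma(0)+4\Omega(\tau)m+c_1\delta(\tau)m\leq2\sigma(0)+m/2 .
\end{equation*}
Hence $m\leq4\sigma(0)$, that is, $\|W_tu\|_\S\leq2\|u\|_\S$ for $|t|\leq\tau$. Iteration gives a bound for $|t|\leq1$.

If $c_1=0$, then $B=S$. If $c_1>0$, we use
\begin{equation*}
c_1|h(\tau)-h(0)|\leq|h'(\tau)-h'(0)|+|\sigma(\tau)-\sigma(0)|\leq2m .
\end{equation*}
By Lemma \ref{taylor}, $\tau|h'(0)|\leq2m/c_1+\tau\Omega(\tau)m$, and so $\pm B\leq CS$. The constants depend only on $c_1$ and $\delta$.

(ii) Let $\zeta$ belong to the closure of $\Sigma_\kappa^\pm$. Since $|\im\zeta|\,\|u\|^2=|\im\langle u,(H-\zeta)u\rangle|$, we have
\begin{align*}
\|u\|_\S^2&=\langle u,Bu\rangle-c_1\re\langle u,(H-\zeta)u\rangle-c_1\re\zeta\,\|u\|^2\\
&\leq\langle u,Bu\rangle+(c_1+\kappa)\,|\langle u,(H-\zeta)u\rangle| .
\end{align*}
Thus \eqref{pos} holds with $a=\frac12$ and $b=1+(c_1+\kappa)^2$, and Proposition \ref{general} applies.

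(iii) It suffices to consider $\Sigma^+_\kappa$. The estimate \eqref{unif} is uniform on this set, so we only need to extend $z\mapsto F_\e(z)$ continuously for each fixed $\e$.

By (i), $H=(B-S)/c_1$ belongs to $\BB(\S,\S^*)$, and so does $H_\e$. By \eqref{quad}, the vectors $u_z:=G_\e(z)f_\e$ are bounded in $\S$. Hence $z\|u_z\|^2=\langle u_z,H_\e u_z-f_\e\rangle$ is bounded. The same argument applies to $G_\e(z)^*f_\e$, and thus
\begin{equation*}
|\partial_zF_\e(z)|=|\langle G_\e(z)^*f_\e,G_\e(z)f_\e\rangle|\leq C_\e/|z| .
\end{equation*}
As $\Sigma_\kappa^+$ is convex, this settles all points of its closure except $0$.

As $z\to0$ one has $\|zu_z\|\to0$. Every weak cluster point $u\in\S$ of $u_z$ therefore solves $H_\e u=f_\e$. The second inequality in \eqref{quad} for $z=0$ extends to $\S$ by density and shows that the solution is unique. So $u_z$ converges weakly in $\S$, and $F_\e(z)=\langle f_\e,u_z\rangle$ has a limit.
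\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
By \eqref{lap} and polarization, $L(H-z)^{-1}L^*$ is uniformly bounded for $\re z\in J$. This implies $H$-smoothness on $J$. By Stone's formula, the spectral measure of any $f\in\E$ gives mass at most $C|I|$ to every compact interval $I\subset J$. If $S>0$, then $\S^*\supset S\G^1$ is dense in $\G^{-1}$, and hence so is $\E$. The spectral projection of any bounded null subset of $J$ then vanishes.
\end{proof}

\section{Proof of the optimality}\label{secopt}

The operator in Theorem \ref{sharp}\,(i) describes transport along a line, with a weak coupling between the points $x$ and $-x$. As in Pearson's examples \cite{P}, the singular spectrum comes from a sequence of distant barriers. Our couplings are so small that they can reflect a wave only by resonance, in the manner of von Neumann and Wigner \cite{NW}, and hence only near one energy per channel. We therefore place in front of each barrier a layer that sends different energies into different channels, as a diffraction grating does. Such a layer needs very small speeds, which are permitted because $B$ need not have a positive lower bound.

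Let $\K=\ell^2(\mathbb N)$, with norm $|\cdot|$, let $\H=L^2(\R;\K)$, and let $A=Q$. Set
\begin{equation*}
q(x):=\tfrac18\min\{\delta(1/x),1/x\}\quad\hbox{for }x\geq1,\qquad q(x):=0\quad\hbox{for }0\leq x<1 .
\end{equation*}
On $[1,\infty)$ this function is continuous and nonincreasing. Since $\sum_k2^k\delta(2^{-k})=\infty$, one has $\sum_k2^kq(2^k)=\infty$, and thus
\begin{equation}\label{div}
\int_1^\infty q(x)\,\de x=\infty .
\end{equation}

Two $\BB(\K)$-valued functions $v$ and $\Phi$, defined on $\R$ or on an interval $(-X,X)$, are called \emph{admissible} if the following conditions hold.
\begin{itemize}
\item The function $v$ is even and piecewise constant, $v(x)$ is invertible, and $0\leq v(x)\leq1$.
\item The function $\Phi$ is piecewise continuous, $\Phi(-x)=\Phi(x)^*$, $\|\Phi(x)\|\leq q(|x|)$, and $\Phi(x)=0$ unless $v(x)=1$.
\item On each bounded interval there are finitely many pieces, and $v-1$ and $\Phi$ are carried by a finite dimensional subspace $\K_0$. By this we mean that they map into $\K_0$ and vanish on $\K_0^\perp$.
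\end{itemize}
For admissible coefficients on $\R$ we always write $w=v^{1/2}u$, and we define
\begin{equation*}
Hu:=-iv^{1/2}w'+\Gamma u,\qquad(\Gamma u)(x):=\Phi(x)u(-x).
\end{equation*}
The domain consists of all $u\in\H$ with $w$ locally absolutely continuous and $Hu\in\H$. The operator $\Gamma$ is bounded and symmetric. With $\langle\cdot,\cdot\rangle_X$ the scalar product on $(-X,X)$, an integration by parts gives
\begin{equation}\label{green}
\langle u,H\tilde u\rangle_X-\langle Hu,\tilde u\rangle_X
=-i\langle w(X),\tilde w(X)\rangle+i\langle w(-X),\tilde w(-X)\rangle .
\end{equation}
For an even Lipschitz cutoff $\chi$ one has $H\chi u=\chi Hu-i\chi'vu$. So the compactly supported elements of the domain are dense for the graph norm, and $H$ is symmetric by \eqref{green}. Testing against $v^{-1/2}\varphi$ with $\varphi\in C_c^\infty(\R;\K)$ shows that $D(H^*)\subset D(H)$. Hence $H$ is self-adjoint.

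The next lemma is the inductive step of the construction.

\begin{Lemma}\label{step}
Let admissible coefficients carried by $\K_0$ be given on $(-X,X)$, with $X\geq1$. Let $\F$ be a finite subset of $L^2((-X,X);\K_0)$ and let $0<\eta<\frac12$. Then there are $T>1/\eta$, $X'>X+1$ and an admissible extension to $(-X',X')$ such that, for every further admissible extension to $\R$,
\begin{equation*}
\|e^{-iTH}f-f\|\leq6\sqrt\eta\,\|f\|\qquad\hbox{for all }f\in\F .
\end{equation*}
\end{Lemma}

\begin{proof}
(a) We first study the given coefficients. For $\K_0$-valued functions on $(-X,X)$, the equation $Hu=zu$ reads
\begin{equation}\label{ode}
-iw'(x)+\Phi(x)w(-x)=z\,v(x)^{-1}w(x) .
\end{equation}
This is a linear differential system for the pair $(w(x),w(-x))$, $0\leq x\leq X$. Its solutions are parametrized by $w(0)\in\K_0$. For $z=\lambda\in\R$, \eqref{green} gives $|w(X)|=|w(-X)|$. If one of these two values vanishes, then both do, and $w=0$. Both maps $w(0)\mapsto w(\pm X)$ are therefore bijections of $\K_0$.

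For $\xi\in\K_0$, let $\psi_\lambda\xi$ be the solution $u$ with $w(X)=\xi$. Then $w(-X)=U_\lambda\xi$ with $U_\lambda$ unitary, and $\psi_\lambda:\K_0\to L^2((-X,X);\K_0)$ depends continuously on $\lambda$. We claim that
\begin{equation}\label{pars}
\|f\|^2=\frac1{2\pi}\int_\R|\psi_\lambda^*f|^2\,\de\lambda\qquad\hbox{for }f\in L^2((-X,X);\K_0).
\end{equation}
Let $H'$ be the operator in $L^2(\R;\K_0)$ obtained by setting $v=1$ and $\Phi=0$ outside $(-X,X)$. For $\im z>0$ let $u_z=(H'-z)^{-1}f$. On $(-\infty,-X)$ this function is proportional to $e^{izx}$, which forces $w_z(-X)=0$. Now $w_z(-X)$ is an affine function of $w_z(0)$. Its coefficients are continuous in $z$, and its linear part is invertible for real $z$. So the restriction of $u_z$ to $(-X,X)$ extends continuously to $z=\lambda\in\R$. Applying \eqref{green} to the pairs $(u_\lambda,u_\lambda)$ and $(\psi_\lambda\xi,u_\lambda)$ gives
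\begin{equation*}
2\im\langle f,u_\lambda\rangle=|w_\lambda(X)|^2,\qquad\psi_\lambda^*f=-iw_\lambda(X).
\end{equation*}
Stone's formula now yields \eqref{pars}.

(b) We choose the parameters. By \eqref{pars} there is $\Lambda>0$ such that
\begin{equation}\label{cut}
\frac1{2\pi}\int_{-\Lambda}^\Lambda|\psi_\lambda^*f|^2\,\de\lambda\geq(1-\eta)\|f\|^2\qquad\hbox{for }f\in\F .
\end{equation}
By \eqref{div} there is $Y>X+1$ such that the function
\begin{equation*}
\rho(x):=\exp\Big(-\int_{X+1}^{\min\{x,Y\}}q(s)\,\de s\Big),\qquad x\geq X+1,
\end{equation*}
satisfies $\rho(Y)\leq\eta$. With $\Lambda$ and $Y$ fixed, let $N$ be a large even integer, and set
\begin{equation*}
T:=\pi N/\Lambda,\qquad X':=Y+T,\qquad\lambda_n:=2\pi n/T\quad\hbox{for }-N/2\leq n<N/2 .
\end{equation*}

In $\C^N$, let $\Theta$ be the diagonal matrix with entries $1+jT/N$, $1\leq j\leq N$, and let $\theta=N^{-1/2}(1,\dots,1)$. For each sign, the $N$ vectors $e^{\pm i\lambda_n\Theta}\theta$ coincide up to phases with the discrete Fourier basis, and so they are orthonormal. Also
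\begin{equation}\label{delay}
2\langle\theta,\Theta\theta\rangle=T+2+\pi/\Lambda .
\end{equation}
We identify $\K_0\otimes\C^N$ with a subspace of $\K$ in such a way that $\xi\otimes\theta=\xi$. Define isometries $J_n^\pm:\K_0\to\K$ by
\begin{equation*}
J_n^+\xi:=\xi\otimes e^{i\lambda_n\Theta}\theta,\qquad
J_n^-\xi:=U_{\lambda_n}\xi\otimes e^{-i\lambda_n\Theta}\theta .
\end{equation*}
For each sign, their ranges are mutually orthogonal.

(c) We now extend the coefficients. For $X<|x|<X+1$, let $\Phi=0$, and let $v=1\otimes\Theta^{-1}$ on $\K_0\otimes\C^N$ and $v=1$ on its orthogonal complement. For $X+1<|x|<X'$ let $v=1$. With $y:=x-X-1$, set
\begin{equation*}
\Phi(x):=-iq(x)\sum_ne^{2i\lambda_ny}J_n^+(J_n^-)^*,\qquad\Phi(-x):=\Phi(x)^*\qquad\hbox{for }X+1<x<Y,
\end{equation*}
and let $\Phi=0$ for $Y<|x|<X'$. The sum is unitary on $\K_0\otimes\C^N$, so the extension is admissible. Let $H$ correspond to any further admissible extension.

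The solution $u=\psi_{\lambda_n}\xi$ can be continued explicitly to $(-X',X')$. For $X<|x|<X+1$ equation \eqref{ode} is $w'=i\lambda_n(1\otimes\Theta)w$, so that $w(\pm(X+1))=J_n^\pm\xi$. Beyond these points,
\begin{equation}\label{tail}
w(\pm x)=\rho(x)\,e^{\pm i\lambda_ny}J_n^\pm\xi,\qquad X+1\leq x\leq X' .
\end{equation}
Indeed, these functions satisfy $\Phi(\pm x)w(\mp x)=\mp iq(x)w(\pm x)$ for $X+1<x<Y$, and \eqref{ode} follows.

(d) Let $\chi$ be the even continuous function that equals $1$ on $[0,Y]$, is affine on $[Y,X']$ and vanishes beyond $X'$. Set $\Psi_n\xi:=\chi u\in D(H)$, with $u$ as in (c). Then $(H-\lambda_n)\Psi_n\xi=-i\chi'u$. By \eqref{tail} these errors are orthogonal for different $n$, and
\begin{equation}\label{err}
\|(H-\lambda_n)\Psi_n\xi\|^2\leq2\eta^2\,T^{-1}|\xi|^2 .
\end{equation}
The ranges of the $\Psi_n$ are mutually orthogonal as well. On $|x|>X+1$ this holds pointwise, and on $|x|<X+1$ it follows from \eqref{green}, whose boundary terms vanish.

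We next estimate $\|\Psi_n\xi\|^2$. The region $X<|x|<X+1$ contributes exactly $2\langle\theta,\Theta\theta\rangle|\xi|^2$. The regions $|x|<X$ and $X+1<|x|<Y$ contribute at most $C|\xi|^2$, where $C$ is independent of $N$ because $|\lambda_n|\leq\Lambda$. The rest contributes at most $\eta^2T|\xi|^2$. By \eqref{delay} we get, for large $N$,
\begin{equation}\label{norm}
T|\xi|^2\leq\|\Psi_n\xi\|^2\leq(1+2\eta)\,T|\xi|^2 .
\end{equation}

Let $\mathcal L$ be the sum of the ranges of the $\Psi_n$. For $g=\sum_n\Psi_n\xi_n\in\mathcal L$, set $g(t)=\sum_ne^{-i\lambda_nt}\Psi_n\xi_n$. By orthogonality, \eqref{err} and \eqref{norm}, one has $\|ig'(t)-Hg(t)\|\leq2\eta T^{-1}\|g\|$. Since $g(T)=g(0)=g$, Duhamel's formula gives
\begin{equation}\label{rec}
\|e^{-iTH}g-g\|\leq2\eta\|g\|\qquad\hbox{for all }g\in\mathcal L .
\end{equation}

(e) It remains to see that each $f\in\F$ is close to $\mathcal L$. Let
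\begin{equation*}
g:=\frac1T\sum_n\Psi_n\psi_{\lambda_n}^*f,\qquad s:=\frac1T\sum_n|\psi_{\lambda_n}^*f|^2 .
\end{equation*}
Then $\langle g,f\rangle=s$, and $\|g\|^2\leq(1+2\eta)s$ by \eqref{norm}. The number $s$ is a Riemann sum for the left-hand side of \eqref{cut}, so $s\geq(1-2\eta)\|f\|^2$ for large $N$. Hence
\begin{equation*}
\|f-g\|^2\leq\|f\|^2-(1-2\eta)s\leq4\eta\|f\|^2 .
\end{equation*}
Applying \eqref{rec} to the orthogonal projection of $f$ on $\mathcal L$, we obtain $\|e^{-iTH}f-f\|\leq(2\eta+4\sqrt\eta)\|f\|$. Finally $T>1/\eta$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) We first check the commutator properties, for arbitrary admissible coefficients. The group $W_t=e^{itQ}$ preserves $D(H)$, hence also $\G^1$, and
$H(t)=H+tv+(e^{-2itQ}-1)\Gamma$. Since $Q\Gamma$ is bounded, $H(t)$ is strongly differentiable, and
\begin{equation*}
B=v-2iQ\Gamma,\quad D(t)=-4\sin^2(tQ)\Gamma,\quad B(t)-B=-2i(e^{-2itQ}-1)Q\Gamma .
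\end{equation*}
The function $\Phi$ vanishes outside the symmetric set $\{v=1\}$. So for any scalar function $\varphi$,
\begin{equation*}
|\langle u,\varphi(Q)\Gamma u\rangle|\leq\sup_x\big(|\varphi(x)|\,q(|x|)\big)\,\langle u,vu\rangle .
\end{equation*}
In particular $\frac34v\leq B\leq\frac54v$. Thus $B$ is bounded and $B>0$. Since $v$ commutes with $W_t$, the group is uniformly bounded in $\S$.

The monotonicity assumptions give $\min\{1,t^2x^2\}\,\delta(1/x)\leq\delta(t)$ for $x\geq1$ and $0<t\leq1$. Hence $\pm D(t)\leq\frac12\delta(t)v\leq\delta(t)B$. If $\omega$ is nondecreasing, then likewise $\min\{1,|t|x\}\,\omega(1/x)\leq\omega(|t|)$, and so $\pm(B(t)-B)\leq\frac12\omega(|t|)v\leq\omega(|t|)B$.

Now let $(f_j)$ be a dense sequence in $\H$ such that each $f_j$ has compact support and takes its values in a finite dimensional subspace. We construct the coefficients by induction, starting with $v=1$ and $\Phi=0$ on $(-1,1)$. At step $m$, we extend the current coefficients by $v=1$, $\Phi=0$ and enlarge $\K_0$ until $f_1,\dots,f_m\in L^2((-X,X);\K_0)$. We then apply Lemma \ref{step} to these vectors with $\eta=1/(m+2)$. This produces admissible coefficients on $\R$ and times $T_m\to\infty$ with $e^{-iT_mH}f_j\to f_j$ for all $j$. Hence $e^{-iT_mH}\to1$ strongly. By the Riemann--Lebesgue lemma, $H$ has no absolutely continuous spectrum.

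Eigenvalues are excluded by the virial argument. If $Hu=\lambda u$, then $\langle W_{-t}u,(H(t)-H)u\rangle=0$ for all $t$. Dividing by $t$ and letting $t\to0$ gives $\langle u,Bu\rangle=0$, so $u=0$.

(ii) Here a multiplication operator suffices; compare \cite[App.~7.B]{ABG} for the usual Mourre theory. Let $\H=L^2(\R)$ and $W_tu=u(\cdot-t)$. Choose numbers $0\leq d_k\leq\delta(2^{-k})$ such that $2^kd_k\to0$, $\sum_k2^kd_k=\infty$ and $\sup_k2^kd_k$ is small. With a nonzero function $0\leq\beta\in C_c^\infty((1,2))$, set
\begin{equation*}
\varphi(x)=\sum_{k\geq1}d_k\,\beta(2^kx),\qquad h_0(x)=e^{(c_1+1)x},\qquad h=h_0+\varphi,\qquad H=h(Q).
\end{equation*}
Then $\varphi$ is supported in $[0,1]$ and small in $C^1$, and $H(t)=h(Q+t)$. The operators $H$, $B=h'(Q)$ and $S=(h'-c_1h)(Q)$ are all comparable to $h_0(Q)$. This gives the standing assumptions, $S>0$, and the conclusion of Theorem \ref{main}\,(i).

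The terms of $\varphi$ have disjoint supports. Those with $2^{-k}\leq t$ have a sum bounded by $C\delta(t)$. The sum of the others has a second derivative bounded by $C\delta(t)/t^2$. Since also $t^2\leq\delta(t)/\delta(1)$, \eqref{reg} holds with a multiple of $\delta$.

Let $f\in C_c^\infty(\R)\subset\E$ be equal to $1$ on $[0,1]$, let $z=1+i\mu$, and let $r_\mu(y)=y/(y^2+\mu^2)$. Then
\begin{equation*}
\re\langle f,(h_0(Q)-z)^{-1}f\rangle-\re\langle f,(H-z)^{-1}f\rangle
=\int_0^1\big(r_\mu(h_0-1)-r_\mu(h-1)\big)\,\de x .
\end{equation*}
The first term on the left is bounded, by Theorem \ref{main} for $h_0(Q)$. The integral over $(0,\mu)$ has modulus at most $1$. For $x\geq\mu$ one has $h-1\geq h_0-1\geq\mu$, so the integrand is nonnegative there. As $\mu\to0$ it tends to $\varphi/((h_0-1)(h-1))$, which is at least $c\,\varphi(x)/x^2$ with $c>0$. Since $\int_0^1\varphi(x)x^{-2}\de x=\infty$, Fatou's lemma shows that $\re\langle f,(H-z)^{-1}f\rangle\to-\infty$.
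\end{proof}

\end{document}
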